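# Length bounds in the syzygy theorem for modules over posets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miller's syzygy theorem gives every tame poset module a finite resolution by upset modules, with no uniform bound on the length. Over $\mathbb R^n$ the bound $n$ has been conjectured and the bound $n+1$ suggested. We show that both fail: in characteristic zero, length $\lfloor 3n/2\rfloor-2$ can be necessary. We prove the bound $n$ for all piecewise linear modules, and for all tame modules when $n=2$. For finitely presented modules with $n\ge2$, we show that the optimal bound is $n-1$, one less than Hilbert's.

## 1. Introduction

Fix a field $k$. A module over a poset $Q$ is a functor from $Q$ to $k$-vector spaces. It is *tame* if it is isomorphic to $\pi^*H$, where $\pi:Q\to P$ is a monotone map to a finite poset and $H$ is a finite-dimensional $P$-module. We say that $\pi$ *encodes* the module. If $Q$ is a real vector space and the fibers of $\pi$ can be chosen semialgebraic or piecewise linear (PL), the module is called *semialgebraic* or *PL*. A PL set is a finite union of finite intersections of open or closed half-spaces. These definitions agree with those of [1], by [1, Theorem 6.12].

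For an upset $U\subseteq Q$, let $k[U]$ be its indicator module. A *finite upset resolution* is a bounded resolution by finite direct sums of modules $k[U]$, in which each component of the differential is given by a single scalar [1, Definition 6.1]. Downset resolutions are dual. Write $\operatorname{udim}M$ for the least length of a finite upset resolution of $M$. A poset has *order dimension* at most $n$ if it embeds in a product of $n$ chains.

### Previous results

The syzygy theorem [1, Theorem 6.12] says that $M$ is tame if and only if $\operatorname{udim}M<\infty$. Its proof bounds the length by the order dimension of an encoding poset, which depends on $M$. For finitely presented modules over $\mathbb Z^n$ or $\mathbb R^n$, Hilbert's syzygy theorem gives $\operatorname{udim}M\le n$.

Miller [2, §13] conjectured that $n$ is the optimal bound for tame modules. Geist and Miller [3] proved that the real-exponent polynomial ring has flat dimension $n$ and global dimension $n+1$, using resolutions with infinitely many summands. They note that no universal bound is known for finite resolutions of tame modules, and that their calculations suggest $n+1$. Like them, we understand the problem as one about finite resolutions.

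Resolutions required to stay exact under all functors $\operatorname{Hom}(k[U],-)$ have unbounded length already on two-dimensional grids, by Botnan, Oppermann, Oudot and Scoccola [4, §7]. Aoki [5] computed the analogous relative dimension of these grids for interval modules. Those results concern stricter notions of resolution and give no lower bound for $\operatorname{udim}$.

### New results

**Theorem A.** Let $\operatorname{char}k=0$ and $n\ge2$. Over each of $\mathbb Z^n$ and $\mathbb R^n$ there is a tame module $M$ with
$$\operatorname{udim}M=\lfloor 3n/2\rfloor-2.$$

Thus the bound $n$ fails for $n\ge6$, the bound $n+1$ fails for $n\ge8$, and no bound $n+c$ with constant $c$ holds. The remaining theorems hold over every field.

**Theorem B.** Let $n\ge2$. If $M$ is encoded by a finite poset of order dimension at most $n$, then $\operatorname{udim}M\le n-1$. This applies to every finitely presented module over $\mathbb Z^n$ or $\mathbb R^n$, and equality holds for some such module.

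**Theorem C.**

1. Every tame module over a poset of order dimension at most $2$, such as $\mathbb Z^2$ or $\mathbb R^2$, has $\operatorname{udim}\le2$.
2. Every semialgebraic $\mathbb R^2$-module has a finite resolution of length at most $1$ by semialgebraic upsets.

**Theorem D.** Order $\mathbb R^n$ by any closed, pointed, full-dimensional polyhedral cone. Every PL module has a finite resolution of length at most $n$ by PL upsets.

Pointwise duality exchanges upset resolutions over $Q$ with downset resolutions over $Q^{\mathrm{op}}$. Hence all the upper bounds also hold for downset resolutions, and the duals of our examples give the same lower bounds.

## 2. Based complexes

A *based complex* is a finite-dimensional chain complex $C$ in nonnegative degrees with a homogeneous basis, whose elements are called *cells*. A *coordinate subcomplex* is a subcomplex spanned by cells.

A monotone family $(C(q))_{q\in Q}$ of coordinate subcomplexes is a complex of upset modules with scalar components. The cell $b$ contributes $k[U_b]$, where $U_b=\{q:b\in C(q)\}$. Such families pull back along monotone maps. Finite projective resolutions over a finite poset have this form, since the indecomposable projectives are the modules $k[{\uparrow}p]$ of principal upsets.

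If $Q$ is directed, every finite upset resolution has this form. Indeed, a nonzero scalar map $k[U]\to k[U']$ between nonempty upsets then forces $U\subseteq U'$. One recovers $C$ by evaluating at a point lying in all the upsets.

**Lemma 2.1.** Suppose $\pi:Q\to P$ encodes $M$. Let $\rho:Q\to P'$ be monotone, with $\rho(q)\le\rho(q')\Rightarrow\pi(q)\le\pi(q')$. Then $M\cong\rho^*M'$ for a tame $P'$-module $M'$. In particular, tame modules extend along poset embeddings.

*Proof.* Pull back a projective presentation from $P$ to write $M_q=H_0(C(q))$. Put $C'(p)=\sum_{\rho(q)\le p}C(q)$. The hypothesis gives $C'(\rho(q))=C(q)$. Take $M'_p=H_0(C'(p))$, which is encoded by the finite poset of coordinate subcomplexes. ∎

## 3. Lower bounds

Let $N\ge2$. Let $\Lambda=\bigwedge k^N$ be the Koszul complex with $\partial\varepsilon_i=1$ and basis $\varepsilon_S$, for $S\subseteq[N]$. Each subcomplex $\Lambda(S)=\bigwedge k^S$ is exact in positive degrees. A monotone map $\pi:Q\to2^{[N]}$ defines a tame module
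$$K^\pi_q=\ker\bigl(\partial:\Lambda_1(\pi(q))\to k\bigr).$$
The terms of $\Lambda(\pi(q))$ of degree at least $2$ resolve it, so $\operatorname{udim}K^\pi\le N-2$.

We prove equality by comparing an arbitrary resolution with an approximate chain complex. A *test object* for $\pi$ is a finite-dimensional graded space $D$ with a basis of cells and $D_N\ne0$, together with a linear map $\partial:D\to D$ of degree $-1$ and a linear map $c:D\to\Lambda$, subject to two conditions.

* **(T1)** We have $c\partial=\partial c$. Each cell $\sigma$ has $c(\sigma)=\pm\varepsilon_{S_\sigma}$ with $|S_\sigma|=\deg\sigma$.
* **(T2)** Each cell $\sigma$ of degree at least $2$ is assigned a point $q_\sigma\in Q$ with $\pi(q_\sigma)=S_\sigma$. If a cell $\tau$ of degree at least $2$ occurs in $\partial\sigma$, then $q_\tau\le q_\sigma$.

We do not require $\partial^2=0$ on $D$. Over subfields of $\mathbb C$, we give based spaces the $\ell^1$ norm and linear maps the operator norm.

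**Proposition 3.1.** Let $Q$ be directed. Then $\operatorname{udim}K^\pi=N-2$ in each of the following cases.

* **(a)** There is a test object with $\partial^2=0$.
* **(b)** The field $k$ has characteristic $0$, and for every $\delta>0$ there is a test object over $\mathbb Q$ with $\|\partial\|\le N$ and $\|\partial^2\|\le\delta$.

*Proof.* The argument is a quantitative form of the classical method of acyclic carriers. Let $(C(q))$ be a finite upset resolution of $K^\pi$, with all $U_b$ nonempty. Each $U_b$ is directed. So for a $0$-cell $b$, the augmentation $k[U_b]\to K^\pi\subseteq k[Q]^N$ is given by one vector of $k^N$. We can therefore splice to obtain a based complex $(E,d)$ with
$$E_0=\Lambda_0,\qquad E_1=\Lambda_1,\qquad E_{j+2}=C_j.$$
Let $E(q)$ consist of $\Lambda_0$, $\Lambda_1(\pi(q))$ and $C(q)$. These coordinate subcomplexes are exact in positive degrees. We must show that $E_N\ne0$.

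In case (b), the entries of $d$ generate a finitely generated field of characteristic $0$, which embeds in $\mathbb C$. Exactness is a rank condition, so we may assume $k=\mathbb C$.

*A map out of $E$.* We construct a chain map $\beta:E\to\Lambda$ that is the identity in degrees $0$ and $1$ and satisfies $\beta(E(q))\subseteq\Lambda(\pi(q))$. For a cell $b$ of degree at least $2$, put $T_b=\bigcap_{q\in U_b}\pi(q)$. By induction on degree, $\beta(db)$ is a cycle of positive degree in $\Lambda(T_b)$. Choose $\beta(b)\in\Lambda(T_b)$ with this boundary.

*A map into $E$.* Only finitely many subcomplexes occur among the $E(q)$. For each one, fix a linear map $h_q:E(q)\to E(q)$ of degree $1$, depending only on the subcomplex, with $dh_q+h_qd=1$ in positive degrees.

Given a test object, define $\alpha:D\to E$ by $\alpha=c$ in degrees $0$ and $1$, and on higher cells by
$$\alpha(\sigma)=h_{q_\sigma}\,\alpha(\partial\sigma)\in E(q_\sigma).$$
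This makes sense because $\alpha(\partial\sigma)\in E(q_\sigma)$. In degree $2$ that follows from $\alpha\partial\sigma=\partial c\sigma$, and in higher degrees from (T2).

*The errors.* Put $u=d\alpha-\alpha\partial$ and $w=\beta\alpha-c$. Both vanish in degrees $0$ and $1$. For every higher cell $\sigma$,
$$u\sigma=-h_{q_\sigma}d\alpha\partial\sigma=-h_{q_\sigma}\bigl(u\partial\sigma+\alpha\partial^2\sigma\bigr),\tag{1}$$
$$\partial w\sigma=\beta u\sigma+w\partial\sigma.\tag{2}$$
Moreover, $w\sigma$ lies in the top degree of $\Lambda(S_\sigma)$. This is the line $k\varepsilon_{S_\sigma}$, on which $\partial$ is injective.

In case (a), induction on degree gives $u=0$ by (1), and then $w=0$ by (2).

In case (b), the maps $\beta$ and $h_q$ are fixed and $\|\partial\|\le N$. Hence $\|\alpha\|$ is bounded independently of $\delta$. Induction on degree in (1) gives $\|u\|=O(\delta)$. Since $\|w\sigma\|\le\|\partial w\sigma\|$, induction in (2) gives $\|w\|=O(\delta)$. Choose $\delta$ so that $\|w\|<1$.

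In either case, a cell $\sigma$ of degree $N$ has $\beta\alpha(\sigma)=\pm\varepsilon_{[N]}+w\sigma\ne0$. Thus $E_N\neq0$. ∎

### Proof of Theorem A

We first fit three Koszul variables into two parameters. For $i\in\mathbb Z$, put
$$p_i=(i+\lfloor i/3\rfloor,\,-i).$$
The first coordinates strictly increase and the second strictly decrease. So for $a\le b$, we have $p_i\le p_a\vee p_b$ exactly when $a\le i\le b$. On $\mathbb Z^2$ or $\mathbb R^2$ define
$$\pi_0(q)=\{\,i\bmod3: p_i\le q\,\}\subseteq\mathbb Z/3.$$

For an integer $R\ge1$, define $D^R$ by the following table. Subscripts of $\varepsilon$ are read modulo $3$.

| cell | degree | $\partial$ | $c$ | point |
|---|---|---|---|---|
| $o$ | 0 | $0$ | $1$ | $p_0\wedge p_{3R}$ |
| $v_i$, $0\le i\le3R$ | 1 | $o$ | $\varepsilon_i$ | $p_i$ |
| $e_i$, $1\le i\le3R$ | 2 | $v_i-v_{i-1}$ | $\varepsilon_{i-1}\varepsilon_i$ | $p_{i-1}\vee p_i$ |
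| $f$ | 3 | $\frac1R\sum_i e_i$ | $\varepsilon_0\varepsilon_1\varepsilon_2$ | $p_0\vee p_{3R}$ |

Condition (T1) holds because $\partial(\varepsilon_0\varepsilon_1\varepsilon_2)=\varepsilon_0\varepsilon_1+\varepsilon_1\varepsilon_2+\varepsilon_2\varepsilon_0$. Condition (T2) holds for the cells of all degrees, including $0$ and $1$. Also $\|\partial\|=3$. The map $\partial^2$ vanishes on every cell except $f$, and
$$\partial^2f=(v_{3R}-v_0)/R.$$
Thus $\|\partial^2\|=2/R$. This is Følner's averaging idea: a long path, suitably normalized, is almost a cycle.

Let $r=\lfloor n/2\rfloor$, and split the coordinates into $r$ pairs, with one left over if $n$ is odd. Define $\pi$ by applying $\pi_0$ to each pair, using disjoint sets of three labels. A leftover coordinate $x$ contributes one further label, present when $x\ge0$. There are $N=\lfloor3n/2\rfloor$ labels in all.

Let $D$ be the tensor product of $r$ copies of $D^R$, with the usual Koszul signs. If $n$ is odd, include one further factor $\bigwedge k$, whose cells of degrees $0$ and $1$ have points $-1$ and $0$. Take the tensor product of the maps $c$, and assign to a product of cells the tuple of their points. This is a test object for $\pi$.

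The differential of $D$ is a sum of anticommuting operators, one for each factor. Hence $\|\partial\|\le N$ and $\|\partial^2\|\le2r/R$. Since $R$ is arbitrary, Proposition 3.1(b) gives $\operatorname{udim}K^\pi=N-2$. ∎

### Sharpness in Theorem B

Take $N=n+1$. Put $\pi(q)=\varnothing$ unless $q\ge0$. For $q\ge0$, let $\pi(q)$ contain $i\in[n]$ when $q_i\ge1$, and contain $n+1$ when $\max_iq_i\ge2$. Over $\mathbb Z^n$, the module $K^\pi$ is the kernel of the sum map
$$(x_1)\oplus\dots\oplus(x_n)\oplus(x_1^2,\dots,x_n^2)\longrightarrow k[x_1,\dots,x_n],$$
so it is finitely presented. Over $\mathbb R^n$ it is the pullback of this module along the floor map, and is again finitely presented.

Take $D=\Lambda$ and $c=1$. For $|S|\ge2$, assign to $\varepsilon_S$ the indicator vector of $S\cap[n]$, doubled if $n+1\in S$. This assignment is monotone. It satisfies (T2) because $S\cap[n]\neq\varnothing$. Proposition 3.1(a) gives $\operatorname{udim}K^\pi=n-1$. ∎

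## 4. The upper bound in Theorem B

A finitely presented module is encoded by a product of $n$ finite chains: cut each axis at the coordinates of the generators and relations. By Lemma 2.1, it suffices in all cases to treat a finite-dimensional module $M$ over $B=\{0,\dots,m\}^n$.

We filter $M$ by the first coordinate at which elements die, and resolve each layer over a different quotient of $B$. Write $x=(x_1,x')$ and set $M_{(m+1,x')}=0$. For $0\le s\le m+1$, let
$$B_s=\{x\in B:x_1<s\}\cup\{\infty\},$$
where $\infty$ is a new maximum. Define a $B_s$-module by
$$M^s_x=\ker\bigl(M_x\to M_{(s,x')}\bigr),\qquad M^s_\infty=0.$$
Then $M^0=0$, and $M^{m+1}$ restricts to $M$. We show by induction that $\operatorname{udim}M^s\le n-1$.

Let $\rho:B_{s+1}\to B_s$ send the slice $x_1=s$ to $\infty$ and fix everything else. There is an exact sequence
$$0\to\rho^*M^s\to M^{s+1}\to L\to0.\tag{3}$$
On the box $B'=\{x\in B:x_1\le s\}$, the space $L_x$ is the image of $M_x^{s+1}$ in $M_{(s,x')}$. Hence the structure maps of $L|_{B'}$ in the first direction are injective.

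**Claim.** The $B_{s+1}$-module $L$ has projective dimension at most $n-1$.

Extend $L|_{B'}$ by zero to a $\mathbb Z^n$-graded module over the polynomial ring. Its minimal free resolution restricts to a projective resolution over $B'$, in which only the generators of degree $b\in B'$ survive. The number of such generators in homological degree $j$ is the dimension of the $j$th homology of the Koszul complex with terms $\bigoplus_{|S|=j}L_{b-\mathbf 1_S}$ [9, Chapter 1]. This homology vanishes for $j>n$. It also vanishes for $j=n$, since one component of the top differential is a structure map in the first direction. So $\operatorname{pd}L|_{B'}\le n-1$.

Let $\omega$ be the maximum of $B'$, and let $\theta:B_{s+1}\to B'$ be the retraction sending $\infty$ to $\omega$. The exact functor $\theta^*$ preserves projectives. In the exact sequence
$$0\to L_\omega\otimes k[\{\infty\}]\to\theta^*(L|_{B'})\to L\to0,$$
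the first term is projective. Therefore $\operatorname{pd}L\le\max(1,n-1)=n-1$, proving the claim.

By induction, $\rho^*M^s$ has a finite upset resolution $F$ of length at most $n-1$. Let $G$ be a minimal projective resolution of $L$. The horseshoe construction needs projectivity only for the resolution of the quotient. Applied to (3), it gives a resolution of $M^{s+1}$ with terms $F_j\oplus G_j$. Each new component of the differential has the form $k[{\uparrow}b]\to k[U]$, so it is a scalar. This completes the induction and the proof of Theorem B. ∎

## 5. Two parameters

A tame module over the plane can change infinitely often along the antidiagonal, as the example $K^{\pi_0}$ does. A finite resolution must therefore reuse its cells. We arrange this by building one finite complex that accommodates every possible sequence of rows.

Fix a finite-dimensional vector space $V$. A *flag* is a chain of subspaces containing $0$ and $V$. For a subspace $W$ and a flag $\gamma$, let $\lfloor W\rfloor_\gamma$ be the largest member of $\gamma$ contained in $W$. We use the standard fact that any two flags have a common adapted basis.

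Consider a based complex $C_1\xrightarrow{d}C_0$ with a map $\epsilon:C_0\to V$ such that $\epsilon d=0$. A coordinate subcomplex $S$ *resolves* $W\subseteq V$ if $0\to S_1\to S_0\to V$ is exact and $\epsilon(S_0)=W$.

Let $\Gamma$ be a finite directed graph, with loops allowed, whose vertices $v$ are labelled by flags $\gamma_v$. Call $\Gamma$ *realizable* if some such complex $C$ has coordinate subcomplexes $C(v,W)$, for $W\in\gamma_v$, satisfying:

* $C(v,W)$ resolves $W$, and $C(v,0)=0$;
* $C(v,W)\subseteq C(v',W')$ whenever $W\subseteq W'$ and either $v=v'$ or $v\to v'$ is an arc.

**Lemma 5.1.** Every labelled directed cycle is realizable.

*Proof.* Write the cycle as $0\to1\to\dots\to m\to0$. Let $C$ be the chain complex, with coefficients in $V$, of the *path* with vertices $0,\dots,m$. Let $\epsilon$ be the sum map. In the copies of $V$ at vertex $i$ and edge $(i,i+1)$, use a basis adapted to both $\gamma_0$ and $\gamma_i$.

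Given $W\in\gamma_t$, put $A=\lfloor W\rfloor_{\gamma_0}$ and define
$$W_t=W,\qquad W_i=\lfloor W_{i+1}\rfloor_{\gamma_i}\ \ (i<t),\qquad W_i=0\ \ (i>t).$$
Let $C(t,W)$ have the space $A+W_i$ at vertex $i$. At edge $(i,i+1)$, let it have $A+W_i$ if $i<t$, and $A$ if $i\ge t$. This is a coordinate subcomplex, and it is zero when $W=0$.

Each edge carries the same space as its endpoint farther from $t$. So the quotient of $C(t,W)$ by the copy of $W$ at vertex $t$ is acyclic. Hence $C(t,W)$ resolves $W$.

The construction is monotone in $W$. If $t<m$ and $W\subseteq W'\in\gamma_{t+1}$, then $A\subseteq A'$ and $W_i\subseteq W_i'$ for all $i$. This handles the arc $t\to t+1$. Finally, for $W'\in\gamma_0$, the complex $C(0,W')$ has $W'$ at every vertex and edge. It therefore contains $C(m,W)$ whenever $W\subseteq W'$. ∎

**Lemma 5.2.** Suppose $\Gamma$ and $\Gamma'$ are disjoint realizable graphs, and $v\in\Gamma$ and $v'\in\Gamma'$ have the same label $\gamma$. Then the graph obtained by identifying $v$ with $v'$ is realizable.

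*Proof.* Let $C$ and $C'$ be realizations. Choose a basis of $V$ adapted to $\gamma$. For each basis vector $b$, let $W_b$ be the smallest member of $\gamma$ containing it. Choose lifts $x_b\in C(v,W_b)_0$ and $x'_b\in C'(v',W_b)_0$ of $b$. Adjoin to $C\oplus C'$ a $1$-cell $z_b$ with $dz_b=x_b-x_b'$. For $A\in\gamma$, let $Z(A)$ be spanned by the $z_b$ with $b\in A$.

For $S=C(y,W)$ with $y\in\Gamma$, let $A\in\gamma$ be largest such that $C(v,A)\subseteq S$. Replace $S$ by the coordinate subcomplex
$$S^+=S\oplus C'(v',A)\oplus Z(A).$$
The quotient $S^+/S$ is acyclic, because the $x_b'$ with $b\in A$ give a basis of $H_0(C'(v',A))$. So $S^+$ resolves $W$. The operation $S\mapsto S^+$ preserves inclusions and sends $0$ to $0$.

Treat $\Gamma'$ symmetrically. At the identified vertex, both rules assign to $W$ the subcomplex $C(v,W)\oplus C'(v',W)\oplus Z(W)$. ∎

**Lemma 5.3.** Let $\Sigma$ be a finite set of flags and let $\gamma\in\Sigma$. There is a realizable graph $\Gamma(\Sigma,\gamma)$, with a root labelled $\gamma$, such that every word over $\Sigma$ beginning and ending with $\gamma$ is the label sequence of a closed walk at the root.

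*Proof.* Induct on $|\Sigma|$. For each sequence $(\eta_1,\dots,\eta_m)$ of distinct flags in $\Sigma\setminus\{\gamma\}$, including the empty sequence, attach at the root a directed cycle labelled $\gamma,\eta_1,\dots,\eta_m$. At its vertex labelled $\eta_i$, attach a copy of $\Gamma(\Sigma\setminus\{\gamma\},\eta_i)$ by its root. The result is finite, and it is realizable by Lemmas 5.1 and 5.2.

It suffices to read words $\gamma u\gamma$ in which $u$ omits $\gamma$. We use the familiar loop-erasure factorization. Cut $u$ after the last occurrence of its first letter, and repeat on the remainder. This gives $u=u_1\cdots u_m$, where $u_i$ begins and ends with a letter $\eta_i$ and the $\eta_i$ are distinct. Follow the corresponding cycle, reading each $u_i$ in the attached graph. ∎

### Proof of Theorem C(1)

By Lemma 2.1, we may assume $Q=X\times Y$ for chains $X$ and $Y$. Pull back a projective presentation from an encoding poset to write
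$$M_q=\operatorname{coker}\bigl(F_1(q)\to F_0(q)\bigr).$$
Let $V=F_0$, and let $K_q\subseteq V$ be the image of $F_1(q)$. The family $K_q$ is monotone and takes finitely many values. Each row $y\in Y$ gives a flag
$$\gamma(y)=\{K_{(x,y)}:x\in X\}\cup\{0,V\}.$$
These flags form a finite set $\Sigma$. Fix $\gamma\in\Sigma$ and a realization $C$ of $\Gamma(\Sigma,\gamma)$.

Consider finitely many rows $y_1<\dots<y_m$. By Lemma 5.3 there is a walk $v_1\to\dots\to v_m$ labelled $\gamma(y_1),\dots,\gamma(y_m)$. Set
$$S(x,y_i)=C(v_i,K_{(x,y_i)}).$$
This assignment is monotone along each row, and from $(x,y_i)$ to $(x,y_{i+1})$. It is therefore monotone on $X\times\{y_1,\dots,y_m\}$.

The complex $C$ does not depend on the chosen rows. Consider the compact product of nonempty finite sets
$$\prod_{q\in Q}\{\text{coordinate subcomplexes of }C\text{ resolving }K_q\}.$$
The conditions $S(q)\subseteq S(q')$, for $q\le q'$, are closed. We have shown that any finitely many of them can be satisfied together. By compactness, some family satisfies them all. Then
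$$0\to S(q)_1\to S(q)_0\xrightarrow{\ \epsilon\ }F_0(q)\to M_q\to0$$
is a finite upset resolution of length at most $2$. ∎

### Proof of Theorem C(2)

We use a criterion of Dushnik and Miller [6]. A poset has order dimension at most $2$ if it has a linear extension $\prec$ with the following property: whenever $a\prec b\prec c$ and $a<c$, the element $b$ is comparable to $a$ or to $c$.

Let $\pi:\mathbb R^2\to P$ be a semialgebraic encoding. For each $p\in P$, the set of $y$ with $p\in\pi(\mathbb R\times\{y\})$ is semialgebraic. So $\mathbb R$ has a partition into intervals $J_1<\dots<J_m$, with single points allowed, such that $\pi(\mathbb R\times\{y\})$ is a fixed chain $P_t$ for $y\in J_t$.

Let $\widetilde P=\{(t,p):p\in P_t\}$. Give it the order generated by $(t,p)\le(t',p')$ for $t'\in\{t,t+1\}$ and $p\le p'$. Then $\pi$ factors through the map
$$\mathbb R^2\to\widetilde P,\qquad (x,y)\mapsto(t,\pi(x,y))\quad\text{for }y\in J_t.$$
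This map has semialgebraic fibers. It is monotone, because comparable points can be joined by moving up through the intervening strips and then to the right.

Let $\prec$ be the lexicographic order on $\widetilde P$. Suppose $a\prec b\prec c$ and $a<c$. A chain of generating relations from $a$ to $c$ contains an element $z$ with the same first coordinate as $b$. Since $b$ and $z$ are comparable, either $a\le b$ or $b\le c$.

Thus $\widetilde P$ has order dimension at most $2$. Apply Theorem B over $\widetilde P$ and pull back. ∎

The bound in C(2) is sharp, since a module with a noninjective structure map is not a direct sum of upset modules.

## 6. Piecewise linear modules

We use two published results.

* **Edelman–Walker [7].** Take a finite arrangement of linear hyperplanes in a real vector space. Order its regions by inclusion of the sets of hyperplanes separating them from a base region. For $a<b$, the open interval $(a,b)$ is contractible unless $[a,b]$ is the set of all regions whose closures contain some face $F$. In that case $(a,b)$ is homotopy equivalent to a sphere of dimension $\operatorname{codim}F-2$.
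* **Igusa–Zacharia [8].** For simple modules over a finite poset and $j\ge2$, the group $\operatorname{Ext}^j(S_a,S_b)$ is $\widetilde H^{j-2}((a,b);k)$ if $a<b$, and is zero otherwise.

### Proof of Theorem D

Let $Q_+$ be the cone and let $\pi:\mathbb R^n\to P$ be a PL encoding of $M$. Each upset $\pi^{-1}({\uparrow}p)$ is a finite union of nonempty polyhedra $A$, defined by strict or weak inequalities. It is therefore also the union of the sets $A+Q_+$.

By Fourier–Motzkin elimination, each $A+Q_+$ is a finite intersection of open or closed half-spaces. List all the half-spaces so obtained as $H_1,\dots,H_m$, where $H_i$ is $\{\ell_i>c_i\}$ or $\{\ell_i\ge c_i\}$ for a nonzero linear form $\ell_i$. Each $\ell_i$ is nonnegative on $Q_+$, since it is bounded below on some $A+Q_+$.

The map $\rho(q)=\{i:q\in H_i\}$ is thus monotone, and its fibers are PL. Each $\pi^{-1}({\uparrow}p)$ is a union of intersections of the $H_i$. Hence
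$$\rho(q)\subseteq\rho(q')\ \Longrightarrow\ \pi(q)\le\pi(q').\tag{4}$$

Choose one point in each nonempty fiber of $\rho$. Move each $c_i$ slightly to $c_i'$, downward if $H_i$ is closed and upward if it is open. We can arrange that the hyperplanes $\ell_i=c_i'$ are distinct and avoid the chosen points, and that a chosen point lies in $H_i$ exactly when $\ell_i>c_i'$ there. Let
$$\mathcal R=\bigl\{\{i:\ell_i(x)>c_i'\}: x\text{ lies on none of these hyperplanes}\bigr\},$$
ordered by inclusion. Then $\rho$ takes values in $\mathcal R$. By (4) and Lemma 2.1, $M$ is pulled back from a finite-dimensional $\mathcal R$-module. It remains to show that $\mathcal R$ has global dimension at most $n$.

Every $\ell_i$ is positive on the interior of $Q_+$, so $\varnothing\in\mathcal R$. In $\mathbb R^{n+1}$, consider the linear hyperplanes $\ell_i(x)=c_i't$ and $t=0$. Take as base region
$$\{t>0,\ \ell_i(x)<c_i't\text{ for all }i\}.$$
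Then $\mathcal R$ is the downset consisting of the regions in $t>0$.

Suppose an interval $[a,b]$ of $\mathcal R$ consists of all the regions around a face $F$. Then $F$ does not lie in $t=0$, since otherwise some of those regions would lie in $t<0$. In particular $\dim F\ge1$, so $\operatorname{codim}F\le n$.

By Edelman–Walker, open intervals of $\mathcal R$ have no reduced cohomology above degree $n-2$. By Igusa–Zacharia, $\mathcal R$ has global dimension at most $n$. Pulling back a minimal projective resolution along $\rho$ gives the required PL resolution. ∎

## 7. What remains open

For $\mathbb R^n$ with its usual order and $n\ge2$, the results give the following values.

| Class of modules | Supremum of $\operatorname{udim}$ |
|---|---|
| finitely presented | $n-1$ |
| PL or semialgebraic, $n=2$ | $1$ |
| PL, $n\ge3$ | $n-1$ or $n$ |
| tame, $n=2$ | $1$ or $2$ |
| tame, characteristic $0$ | at least $\max(n-1,\lfloor3n/2\rfloor-2)$ |

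We do not settle the two alternatives in this table. For $n\ge3$ we do not know whether the supremum is finite for tame modules, or for semialgebraic ones. The proof of Theorem A uses characteristic zero in an essential way, and we do not know whether the bound $n$ can fail over $\mathbb R^n$ in positive characteristic.

## References

1. E. Miller, *Homological algebra of modules over posets*, arXiv:2008.00063.
2. E. Miller, *Essential graded algebra over polynomial rings with real exponents*, arXiv:2008.03819.
3. N. Geist and E. Miller, *Global dimension of real-exponent polynomial rings*, Algebra & Number Theory 17 (2023), no. 10; arXiv:2109.04924.
4. M. B. Botnan, S. Oppermann, S. Oudot and L. Scoccola, *On the bottleneck stability of rank decompositions of multi-parameter persistence modules*, arXiv:2208.00300.
5. T. Aoki, *Interval endomorphism algebras of posets: Reedy structure, combinatorics, and homological theory*, arXiv:2609.15927.
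6. B. Dushnik and E. W. Miller, *Partially ordered sets*, Amer. J. Math. 63 (1941), 600–610.
7. P. H. Edelman and J. W. Walker, *The homotopy type of hyperplane posets*, Proc. Amer. Math. Soc. 94 (1985), 221–225.
8. K. Igusa and D. Zacharia, *On the cohomology of incidence algebras of partially ordered sets*, Comm. Algebra 18 (1990), 873–887.
9. E. Miller and B. Sturmfels, *Combinatorial Commutative Algebra*, Graduate Texts in Mathematics 227, Springer, 2005.
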